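\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,float}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\simp}{\sigma_{\mathrm{imp}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
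\newtheorem{notation}{Notation}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\title{Right Tail and Smile Wing of the Rough Bergomi Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the right tail of the asset price, at a fixed maturity, in the rough Bergomi model with Hurst index $H\in(0,\frac12)$ and correlation $\rho<0$.
As $p$ increases to the critical exponent $p_\rho=(1-\rho^2)^{-1}$, the logarithm of the $p$-th moment is equivalent to an explicit multiple of $(\frac1p-\frac1{p_\rho})^{-1/(2H)}$.
For $\rho>-1$, we obtain the first correction to Lee's moment formula, which has order $k^{1/(1+2H)}$ in the log-strike $k$.
For $\rho=-1$, the log-price has a Weibull-type tail of index $\frac1{1-2H}$. The implied volatility at large strikes then tends to infinity if $H<\frac14$, to an explicit positive constant if $H=\frac14$, and to zero if $H>\frac14$.
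The upper bounds rest on the nonnegativity of the resolvent of the first kind, and all these results hold for completely monotone kernels with a fractional singularity.
\end{abstract}

\maketitle

\section{Introduction}

Time series of realized variance indicate that log-volatility is much less regular than Brownian motion \cite{GJR}. The rough Bergomi model of Bayer, Friz and Gatheral \cite{BFG} turns this observation into a pricing model. We study how likely the asset price is to be very large in this model, and hence how its implied volatility behaves at large strikes. For independent Brownian motions $B$ and $B^\perp$, a correlation $\rho\in[-1,0)$ and a forward variance curve $\xi_0$, the model reads
\begin{align}
\frac{dS_t}{S_t}&=\sigma_t\bigl(\rho\,dB_t+\sqrt{1-\rho^2}\,dB^\perp_t\bigr),\tag{rB}\label{rB}\\
\sigma_t&:=\sqrt{\xi_0(t)}\exp\Bigl(Y_t-\int_0^tK(r)^2\,dr\Bigr),\qquad
Y_t:=\int_0^tK(t-r)\,dB_r.\notag
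\end{align}
The kernel of \cite{BFG} is $K(t)=\eta\sqrt{H/2}\,t^{H-1/2}$, with $\eta>0$ and $H\in(0,\frac12)$. We fix a maturity $T>0$ and set
\[
L:=\log\frac{S_T}{S_0},\qquad p_\rho:=\frac1{1-\rho^2}\in(1,\infty].
\]

The exponent $p_\rho$ is the moment threshold of Markovian lognormal volatility models \cite{Jourdain,LM}. For \eqref{rB}, Gassiat \cite{Gassiat} proved that $S$ is a martingale, and $\E[S_T^p]$ was shown to be infinite for $p>p_\rho$ in \cite{Gassiat,Gul20}. Bourdon and Jeannin \cite[Theorems~1 and~2]{BJ} recently proved that, for the fractional kernel, a positive moment is finite exactly when $p<p_\rho$. Through Lee's formula \cite{Lee}, this identifies $\limsup_{k\to\infty}\simp(k)^2/k$, where $\simp(k)$ is the implied volatility at log-strike $k$. For $\rho=-1$ this upper limit is zero, so it does not even decide whether the right wing rises or falls.

Finer descriptions of the tail are available for the Heston model \cite{FGGS}, for classical uncorrelated models \cite{GS}, and for uncorrelated models with Gaussian volatility \cite{GVZ}. They rely on explicit transforms or on independence between price and volatility noises, and \eqref{rB} offers neither. Large deviation principles for rough volatility, such as \cite{FZ}, concern short maturities or small noise. To our knowledge, the right tail of \eqref{rB} at a fixed maturity has remained undetermined beyond the moment threshold.

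Our starting point is an idea of Guyon, Jeannin and Jourdain \cite[Theorem~1 and Proposition~2]{GJJ}. They convolve the volatility equation with the resolvent of the first kind of its kernel. As both the resolvent and the volatility are nonnegative, the stochastic integral in the log-price is bounded on one side, and the term $-\frac12\int\sigma^2dt$ absorbs what remains. In this way they bound the price by a constant in the Guyon--Lekeufack model with nonnegative volatility and, at $\rho=-1$, in the Heston, rough Heston, lognormal SABR and Sch\"obel--Zhu models. In all these cases the smile vanishes beyond a finite strike. They do not consider \eqref{rB}, where the same computation produces an infinite It\^o correction. We apply their idea after smoothing the noise, and we compute the entropy needed to profit from the correction. This is Proposition~\ref{prop:entropy} below.

Theorem~\ref{thm:moments} below gives the rate at which the moments blow up as $p\uparrow p_\rho$. Theorem~\ref{thm:tail} below then shows that, as $k\to\infty$,
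\[
\log\PP(L>k)=
\begin{cases}
-p_\rho k+(c_1+o(1))\,k^{\frac1{1+2H}}&\text{if }-1<\rho<0,\\[1mm]
-(c_2+o(1))\,k^{\frac1{1-2H}}&\text{if }\rho=-1,
\end{cases}
\]
with explicit constants $c_1,c_2>0$. Corollary~\ref{cor:smile} below translates this into the smile. At $\rho=-1$, the implied variance is equivalent to a multiple of $k^{(1-4H)/(1-2H)}$, so there is a transition at $H=\frac14$. For the values $H\approx0.1$ reported in \cite{GJR}, the right wing thus rises without bound, although the model has a single Brownian driver and its volatility is a decreasing function of past price shocks. Table~\ref{tab:wing} below lists the regimes for all $H\in(0,1)$.

Several other ideas are borrowed. The chain rule behind Lemma~\ref{lem:resolvent} is a standard identity for Volterra operators; see for instance \cite{Zacher}. It was first applied to \eqref{rB} in \cite{BJ}, where the divergent It\^o correction is also identified as the cause of explosion at $p_\rho$. Bounding a renormalized positive quantity by means of a cutoff goes back to Nelson \cite{Nelson}. Our use of drifts for this purpose follows the variational method of \cite{BD,BG}.

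\section{Setting and preliminary estimates}

The initial price $S_0>0$ is deterministic, and $(\cG_t)$ is the augmented filtration of $B$.

\begin{notation}
Functions of time are extended by zero outside their interval of definition. We write $(f*g)(t):=\int_0^tf(t-r)g(r)\,dr$ and $\hat f(\omega):=\int_\R e^{-i\omega t}f(t)\,dt$. Time integrals without bounds are over $[0,T]$, and $\|\cdot\|$ is the norm of $L^2(0,T)$. The oscillation of $f$ on an interval $I$ is $\osc_If$. The letter $C$ denotes finite constants that depend only on the fixed parameters and may change from line to line.
\end{notation}

\subsection{Kernels and resolvents}

\begin{assumption}\label{ass}
The curve $\xi_0$ is positive and Lipschitz on $[0,T]$. The kernel $K$ is completely monotone on $(0,\infty)$. For some $\nu>0$ and $H\in(0,\frac12)$, with $\alpha:=H+\frac12$, it satisfies
\[
K(t)\sim\frac{\nu\,t^{\alpha-1}}{\Gamma(\alpha)}\quad\text{as }t\downarrow0,
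\qquad \sup_{t>0}t^{1-\alpha}K(t)<\infty.
\]
\end{assumption}

Assumption~\ref{ass} is in force unless stated otherwise. It covers the kernel of \cite{BFG}, with $\nu=\eta\sqrt{H/2}\,\Gamma(\alpha)$, and its exponentially damped versions. We write $\sigma_t=m(t)e^{Y_t}$. The function $m$ is positive, absolutely continuous and $2H$-H\"older, and $\dot m\le C$. Convexity of $K$ gives $|K'(t)|\le Ct^{\alpha-2}$, so that $\E[(Y_t-Y_r)^2]\le C|t-r|^{2H}$.

Since $K(0+)=\infty$, \cite[Chapter~5, Theorem~5.4]{GLS} provides a locally integrable, completely monotone function $R$ with $R*K=1$. This is the resolvent of the first kind of $K$. Monotonicity of $K$ gives
\begin{equation}\label{eq:Rmass}
\forall\ell\in(0,T],\qquad\int_0^\ell R(t)\,dt\le\frac1{K(\ell)}\le C\ell^{1-\alpha}.
\end{equation}

By Bernstein's theorem, $K(t)=\int_{(0,\infty)}e^{-xt}\mu(dx)$ for a nonnegative measure $\mu$. For $\omega\ne0$, we set
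\[
\lambda(\omega):=\int_0^\infty K(t)\cos(\omega t)\,dt=\int_{(0,\infty)}\frac{x}{x^2+\omega^2}\,\mu(dx),
\]
which is positive and nonincreasing in $|\omega|$. For compactly supported $f\in L^2(\R)$, Plancherel's formula for each exponential yields
\begin{equation}\label{eq:plancherel}
\frac12\iint_{\R^2}K(|t-r|)f(t)\overline{f(r)}\,dr\,dt=\frac1{2\pi}\int_\R\lambda|\hat f|^2\,d\omega.
\end{equation}
The second mean value theorem gives $|\int_x^yK(r)e^{i\omega r}dr|\le4K(x)/|\omega|$ for $0<x<y$. We split the integrals below at $x=x_0/|\omega|$, with $x_0=1$ for the two bounds and $x_0\to\infty$ for the equivalent, and obtain
\begin{equation}\label{eq:lambda}
\begin{gathered}
\sup_{t\le T}\Bigl|\int_0^tK(r)e^{i\omega r}dr\Bigr|\le C\min\{1,|\omega|^{-\alpha}\},\qquad
\lambda(\omega)\le C|\omega|^{-\alpha},\\
\lambda(\omega)\sim\nu\cos\Bigl(\frac{\pi\alpha}2\Bigr)|\omega|^{-\alpha}\quad\text{as }|\omega|\to\infty.
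\end{gathered}
\end{equation}

\begin{notation}\label{not:constants}
The constants in our results are
\[
c_*:=\frac{\bigl(2\nu\cos\frac{\pi\alpha}2\bigr)^{1/\alpha}}{2\sin\frac{2\pi H}{\alpha}},
\qquad
\Theta:=\frac T2\Bigl(\frac{c_*}\alpha\Bigr)^{\alpha/H}.
\]
For $x,s\ge0$, we set
\[
\varphi(x):=x-\frac12\log(1+2x),\qquad
\Psi(s):=\frac1{2\pi}\int_\R\varphi(s\lambda(\omega))\,d\omega.
\]
The function $\varphi$ is convex and increasing, and $0\le\varphi(x)\le\min\{x,x^2\}$. We denote by $A_T$ the operator on $L^2(0,T)$ with kernel $\frac12K(|t-r|)$. It is Hilbert--Schmidt, and nonnegative by \eqref{eq:plancherel}.
\end{notation}

The next lemma is a case of Berezin's inequality \cite{Berezin} and of classical spectral asymptotics \cite{Widom}. We include its short proof.

\begin{lemma}\label{lem:trace}
\textup{(i)} We have $\Psi(s)\le Cs^{1/\alpha}$ for $s\ge0$, and $\Psi(s)\sim c_*s^{1/\alpha}$ as $s\to\infty$.

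\textup{(ii)} If $A$ is a nonnegative compact operator on $L^2(0,\ell)$ with $\langle f,Af\rangle\le\frac1{2\pi}\int_\R\lambda|\hat f|^2d\omega$ for all $f$, then $\tr\varphi(sA)\le\ell\,\Psi(s)$.

\textup{(iii)} As $s\to\infty$, $\tr\varphi(sA_T)\sim c_*Ts^{1/\alpha}$.
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{eq:lambda}, the substitution $\omega=s^{1/\alpha}x$, dominated convergence, and
\[
\int_0^\infty\bigl(x^{-\alpha}-\log(1+x^{-\alpha})\bigr)dx
=\int_0^\infty\frac{y^{1-1/\alpha}}{1+y}\,dy=\frac{\pi}{\sin(2\pi H/\alpha)}.
\]
For (ii), let $(e_j)$ be an orthonormal eigenbasis of $A$, with eigenvalues $\mu_j$. Each $\frac1{2\pi}|\hat e_j|^2$ is a probability density, so Jensen's inequality gives $\varphi(s\mu_j)\le\frac1{2\pi}\int_\R\varphi(s\lambda)|\hat e_j|^2d\omega$. We sum over $j$ and use Parseval's identity $\sum_j|\hat e_j(\omega)|^2=\ell$.

For (iii), only the lower bound remains. Let $\omega_j:=2\pi j/T$ and $f_j(t):=T^{-1/2}e^{i\omega_jt}$ on $[0,T]$, for $j\in\mathbb Z$. The density $\frac1{2\pi}|\hat f_j|^2$ is the translate of $\frac1{2\pi}|\hat f_0|^2$ by $\omega_j$. Given $r\in(0,1)$, Fatou's lemma and \eqref{eq:lambda} therefore give $j_0$ such that $\langle f_j,A_Tf_j\rangle\ge r\lambda(\omega_j)$ for $|j|\ge j_0$. By Jensen's inequality in the basis $(f_j)$ and monotonicity of $\lambda$,
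\[
\tr\varphi(sA_T)\ge\sum_{|j|\ge j_0}\varphi(rs\lambda(\omega_j))
\ge\frac T{2\pi}\int_{|\omega|\ge\omega_{j_0}}\varphi(rs\lambda)\,d\omega=T\Psi(rs)-O(s).
\]
We let $s\to\infty$ and then $r\uparrow1$.
\end{proof}

\subsection{Changes of measure}

Let $\mathcal Q$ be the set of probability measures on $\cG_T$ that are equivalent to $\PP$ and have a density in $L^2(\PP)$. For $\Q\in\mathcal Q$, we set $\Ent(\Q):=\E_\Q[\log\frac{d\Q}{d\PP}]$. By Girsanov's theorem and F\"ollmer's entropy formula \cite{Follmer,Lehec}, there exist a progressively measurable process $u$, called the drift of $\Q$, and a $(\cG_t)$-Brownian motion $\beta$ under $\Q$, such that
\begin{equation}\label{eq:follmer}
B_t=\beta_t+\int_0^tu_r\,dr,\qquad\Ent(\Q)=\frac12\E_\Q\|u\|^2.
\end{equation}
For a $\cG_T$-measurable $F\in L^2(\PP)$, the Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
\log\E[e^F]=\sup_{\Q\in\mathcal Q}\bigl(\E_\Q[F]-\Ent(\Q)\bigr).
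\end{equation}
One inequality is Jensen's. The other follows by using densities proportional to $e^{\min\{F,j\}}$ and letting $j\to\infty$.

\section{The right tail}

\subsection{Resolvent and entropy bounds}

We first invert the volatility equation along paths driven by a square-integrable function.

\begin{notation}
We set $\psi(x):=x-1+e^{-x}\ge0$. For an interval $I$ and a function $z$, we define
\[
\cE_I(z):=\frac12\iint_{r,t\in I,\ r<t}(z_t-z_r)^2\,|R'(t-r)|\,dr\,dt.
\]
For $h>0$, we define the moving average $\Pi$ and the constant $\gamma$ by
\[
(\Pi f)_t:=\frac1h\int_{t-h}^tf_r\,dr,\qquad
\gamma:=\frac1{h^2}\int_0^h\!\!\int_0^xK(r)\,dr\,dx\le Ch^{\alpha-1}.
\]
\end{notation}

\begin{lemma}\label{lem:resolvent}
Let $w\in L^2(\R_+)$ be real with compact support, and let $z:=K*w$. Then
\begin{equation}\label{eq:chain}
\int me^zw\,dt\ge\iint_{0<r<t<T}m(t)e^{z_t}\psi(z_t-z_r)|R'(t-r)|\,dr\,dt-C\Bigl(1+\int me^z\,dt\Bigr).
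\end{equation}
Moreover, for every $\tau>0$,
\begin{equation}\label{eq:energy}
\cE_{[0,\tau]}(z)=\int_0^\tau z_tw_t\,dt-\frac12\int_0^\tau\bigl(R(t)+R(\tau-t)\bigr)z_t^2\,dt
\le\frac1{2\pi}\int_\R\lambda|\hat w|^2\,d\omega.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $w\in C_c^\infty((0,\infty))$. For $f\in C^1(\R_+)$ with $f_0=0$, integration by parts gives
\[
(R*f)'(t)=R(t)f_t+\int_0^t(f_t-f_r)|R'(t-r)|\,dr.
\]
Since $R*K=1$, we have $w=(R*z)'$. We apply the formula to $z$, $e^z-1$ and $z^2$, and find
\begin{align*}
e^{z_t}w_t&=(R*e^z)'(t)-R(t)+R(t)e^{z_t}\psi(z_t)+\int_0^te^{z_t}\psi(z_t-z_r)|R'(t-r)|\,dr,\\
2z_tw_t&=(R*z^2)'(t)+R(t)z_t^2+\int_0^t(z_t-z_r)^2|R'(t-r)|\,dr.
\end{align*}
As in \cite{GJJ}, the decisive fact is that $R*e^z\ge0$. Together with $\dot m\le C$, it gives
\[
\int m\,(R*e^z)'\,dt=m(T)(R*e^z)(T)-\int\dot m\,(R*e^z)\,dt\ge-C\int me^z\,dt.
\]
Multiplying the first identity by $m$ and integrating thus proves \eqref{eq:chain}. Integrating the second proves the equality in \eqref{eq:energy}.

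Convergence of $w$ in $L^2$ implies locally uniform convergence of $z$. Fatou's lemma therefore extends to all $w$ both \eqref{eq:chain} and the bound $\cE_{[0,\tau]}(z)\le\int_0^\tau zw\,dt$. Both sides of the equality in \eqref{eq:energy} are then continuous quadratic forms in $w$, so the equality extends as well. For the inequality in \eqref{eq:energy}, we enlarge $[0,\tau]$ until it contains the support of $w$ and use \eqref{eq:plancherel}.
\end{proof}

Let $b_t:=(B_t-B_{t-h})/h$. The stochastic Fubini theorem gives $\int_0^tY_r\,dr=(K*B)(t)$, and hence
\begin{equation}\label{eq:smoothing}
\Pi Y=K*b,\qquad
\E[b_t(\Pi Y)_t]=\frac1{h^2}\int_0^{\min\{t,h\}}\!\!\int_0^xK(r)\,dr\,dx\in[0,\gamma].
\end{equation}
The first identity holds almost surely for all $h$ at once. The covariance equals $\gamma$ for $t\ge h$. The next lemma quantifies how unlikely it is for $\Pi Y$ to have little energy on an interval.

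\begin{lemma}\label{lem:block}
There exists $C_0>0$ with the following property. If $0<h\le\ell$, $I=[t_0,t_0+\ell]\subset[0,T]$, and $s\ge0$ is $\cG_{t_0}$-measurable, then
\[
\E\bigl[e^{-s\cE_I(\Pi Y)}\,\big|\,\cG_{t_0}\bigr]\le\exp\bigl(-s(\ell\gamma-C_0\ell^\alpha)+\ell\,\Psi(s)\bigr).
\]
\end{lemma}

\begin{proof}
We write $\cE_{[0,\ell]}(z)=|Dz|_{\mathcal H}^2$, where $Dz(r,t):=z_t-z_r$ and $\mathcal H$ is the corresponding weighted $L^2$ space. On $I$, the process $\Pi Y$ is the sum of a $\cG_{t_0}$-measurable path and a translated copy of $(\Pi Y)_{t\in[0,\ell]}$ that is independent of $\cG_{t_0}$. Both have finite energy by \eqref{eq:energy} and \eqref{eq:smoothing}.

We define $U:L^2(0,\ell)\to\mathcal H$ by $Uf:=D(K*\Pi f)$. The centered Gaussian vector $D\Pi Y\in\mathcal H$ has covariance $UU^*$, whose nonzero eigenvalues $\mu_j$ are those of $A:=U^*U$. For a standard Gaussian variable $g$ and any $y\in\R$, we have
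\[
\E\bigl[e^{-s(y+\sqrt{\mu_j}\,g)^2}\bigr]\le(1+2s\mu_j)^{-1/2}=e^{-s\mu_j+\varphi(s\mu_j)}.
\]
Expanding in an eigenbasis of $UU^*$, we see that the conditional expectation is at most $\exp(-s\tr A+\tr\varphi(sA))$. Since $|\widehat{\Pi f}|\le|\hat f|$, the bound \eqref{eq:energy} and Lemma~\ref{lem:trace}~(ii) give $\tr\varphi(sA)\le\ell\,\Psi(s)$. Finally, $\E[(\Pi Y)_t^2]\le C\ell^{2H}$ for $t\le\ell$. Hence \eqref{eq:energy} with $w=b$, \eqref{eq:smoothing} and \eqref{eq:Rmass} give
\[
\tr A=\E\bigl[\cE_{[0,\ell]}(\Pi Y)\bigr]\ge(\ell-h)\gamma-C\ell^{2H+1-\alpha}\ge\ell\gamma-C_0\ell^\alpha.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:entropy}
Let $n\ge1$, $a\in(0,n^\alpha]$, and let $\Q\in\mathcal Q$ have drift $u$. Set
\[
\zeta:=a\sigma,\qquad\cN:=n+\|u\|^2+n^{-2H}\|\zeta\|^2.
\]
Then, as $n\to\infty$,
\begin{equation}\label{eq:entropy}
\E_\Q\Bigl[-\int\zeta\,dB\Bigr]\le\Ent(\Q)+c_*\,\E_\Q\Bigl[\int\zeta^{1/\alpha}dt\Bigr]+o(1)\,\E_\Q[\cN],
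\end{equation}
where $o(1)$ does not depend on $a$ or $\Q$.
\end{proposition}

\begin{remark}\label{rk:heuristic}
The following heuristic explains \eqref{eq:entropy}; it is not used in the proof. While $\zeta$ stays near a large level $s$, the integral $\int\zeta\,dB$ behaves like $s\int Y\,dB$. The latter is a positive quadratic form of the noise, minus an infinite constant. It becomes very negative when the Fourier modes of the noise are damped up to frequency $s^{1/\alpha}$, and the best balance of gain and entropy is $c_*s^{1/\alpha}$ per unit of time. The difficulty is to rule out larger gains from short spikes of volatility, where no linearization is possible. The resolvent inequality \eqref{eq:chain} does this.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Throughout, $n$ is large, and both $C$ and $o(1)$ are deterministic and independent of $a$ and $\Q$. Since $\|\zeta\|+a\le2n^H\sqrt{\cN}$ and $n\le\cN$, we have
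\begin{equation}\label{eq:absorb}
(\|\zeta\|+a)\|u\|\le2n^H\cN,\qquad
\|\zeta\|+a\le2n^{\alpha-1}\cN,\qquad
\int\zeta^{1/\alpha}dt\le C\cN.
\end{equation}
The density of $\Q$ is in $L^2(\PP)$, so $\|\zeta\|$ has moments of all orders under $\Q$. By \eqref{eq:follmer}, the left-hand side of \eqref{eq:entropy} therefore equals $\E_\Q[-\int\zeta u\,dt]$. We decompose
\[
Y=X+G,\qquad X:=K*u,\qquad G_t:=\int_0^tK(t-r)\,d\beta_r.
\]
We set $\theta:=H/4$ and $\kappa:=\theta H/6$. Let $\Xi$ be the smallest number in $[1,\infty)$ such that
\[
\forall r,t\le T,\qquad|G_t-G_r|\le\Xi|t-r|^{H-\kappa},\qquad|\beta_t-\beta_r|\le\Xi|t-r|^{\frac12-\kappa}.
\]
The law of $\Xi$ under $\Q$ does not depend on $\Q$, and it has moments of all orders by Kolmogorov's criterion. Hence, for $\Omega_0:=\{\Xi\le n^\kappa\}$,
\begin{equation}\label{eq:rare}
\forall q>0,\qquad\E_\Q\bigl[(n\Xi)^q\mathbf 1_{\Omega_0^c}\bigr]=o(1).
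\end{equation}

\medskip
\noindent\textit{Step 1: A pathwise bound.}
Let $h>0$ be such that $\delta:=\Xi h^{H-\kappa}\le1$. In this proof, we set
\[
b_t:=\frac{\beta_t-\beta_{t-h}}h,\qquad z:=K*(u+b)=X+\Pi G,\qquad\bar\zeta:=ame^z,
\]
and
\[
\cD:=\iint_{0<r<t<T}\bar\zeta_t\,\psi(z_t-z_r)|R'(t-r)|\,dr\,dt\ge0.
\]
Then $|b|\le\Xi h^{-1/2-\kappa}$ and $|\Pi G-G|\le\delta$, so that $|\bar\zeta-\zeta|\le2\delta\zeta$. Inequality \eqref{eq:chain} with $w=u+b$, together with \eqref{eq:absorb}, gives
\begin{equation}\label{eq:pathwise}
-\int\zeta u\,dt\le\int\bar\zeta b\,dt-\cD+C(n^{\alpha-1}+\delta n^H)\cN.
\end{equation}
Almost surely, this holds for all admissible $h$.

On $\Omega_0^c$, we choose $h=(n\Xi)^{-1/(H-\kappa)}$, so that $\delta=1/n$. Then
$\int\bar\zeta b\,dt\le Cn^H\sqrt\cN\,\Xi/h\le\cN/n+C(n\Xi)^C$. By \eqref{eq:rare},
\begin{equation}\label{eq:offevent}
\E_\Q\Bigl[-\mathbf 1_{\Omega_0^c}\int\zeta u\,dt\Bigr]\le o(1)\,\E_\Q[\cN].
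\end{equation}
From now on, $h:=n^{-1-\theta}$ is deterministic. Thus $\gamma\le Cn^{(1-\alpha)(1+\theta)}$, and $\delta\le n^{-H-3\kappa}$ on $\Omega_0$.

\medskip
\noindent\textit{Step 2: The It\^o correction.}
We set $\zeta^\circ_t:=am(t)\exp(X_{t-h}+(\Pi G)_t)$. Under $\Q$ and given $\cG_{(t-h)_+}$, the value $X_{t-h}$ is known and the pair $(b_t,(\Pi G)_t)$ is Gaussian. Its first component is centered and, by \eqref{eq:smoothing}, the covariance of the two components is at most $\gamma$. Gaussian integration by parts therefore gives
\begin{equation}\label{eq:ibp}
\forall t\in[0,T],\qquad\E_\Q[\zeta^\circ_t(b_t-\gamma)]\le0.
\end{equation}
Moreover, $\zeta^\circ_t\le C\zeta_{(t-h)_+}e^{\Delta_t}$, where $\Delta_t:=(\Pi G)_t-G_{t-h}$ is centered Gaussian with bounded variance. We also have $\|\zeta_{(\cdot-h)_+}\|\le C(\|\zeta\|+a)$. By \eqref{eq:ibp}, H\"older's inequality and \eqref{eq:rare},
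\begin{align}
\E_\Q\Bigl[\mathbf 1_{\Omega_0}\int\zeta^\circ(b-\gamma)\,dt\Bigr]
&\le\E_\Q\Bigl[\mathbf 1_{\Omega_0^c}\int\zeta^\circ(|b|+\gamma)\,dt\Bigr]\notag\\
&\le Cn^H\,\E_\Q[\cN]^{1/2}\,h^{-1/2}\,\Q(\Omega_0^c)^{1/4}\le o(1)\,\E_\Q[\cN].\label{eq:martingale}
\end{align}

On $\Omega_0$, we have $|\Delta_t|\le1$ and hence $\|\zeta^\circ\|\le C(\|\zeta\|+a)$. Next,
\[
|\bar\zeta_t-\zeta^\circ_t|\le(\bar\zeta_t+\zeta^\circ_t)|X_t-X_{t-h}|,\qquad
\|X-X_{\cdot-h}\|\le\|K-K(\cdot-h)\|_{L^1(\R)}\|u\|\le Ch^\alpha\|u\|.
\]
With \eqref{eq:absorb}, these bounds show that, on $\Omega_0$,
\[
\int|\bar\zeta-\zeta^\circ|(|b|+\gamma)\,dt\le C\delta n^H\cN,\qquad
\gamma\int|\bar\zeta-\zeta|\,dt\le Cn^{\theta-H}\cN.
\]
Inequality \eqref{eq:pathwise} thus becomes
\begin{equation}\label{eq:step2}
-\int\zeta u\,dt\le\int\zeta^\circ(b-\gamma)\,dt+\gamma\int\zeta\,dt-\cD+o(1)\cN\qquad\text{on }\Omega_0.
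\end{equation}

\medskip
\noindent\textit{Step 3: Blocks on which volatility moves.}
We set $\ell:=T/\lceil n^{1-\theta}\rceil\ge h$, $t_j:=j\ell$ and $I_j:=[t_j,t_{j+1}]$, for $0\le j<T/\ell$. We call $I_j$ good if $\osc_{I_j}X\le n^{-2\theta}$, and bad otherwise. For $t\in I_j$ and $i\le j$, the bounds on $K$ and $K'$ give
\[
\|K(t-\cdot)-K(t_j-\cdot)\|_{L^2(I_i)}\le C\ell^H(1+j-i)^{\alpha-2}.
\]
Hence $\osc_{I_j}X\le C\ell^H\sum_{i\le j}(1+j-i)^{\alpha-2}\|u\|_{L^2(I_i)}$. Since $\alpha-2<-1$, Young's inequality for sequences yields $\sum_j(\osc_{I_j}X)^2\le C\ell^{2H}\|u\|^2$. The bad blocks therefore have total length at most $Cn^{4\theta}\ell^{2\alpha}\|u\|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:absorb},
\begin{equation}\label{eq:bad}
\gamma\sum_{I_j\text{ bad}}\int_{I_j}\zeta\,dt\le C\gamma n^{2\theta}\ell^\alpha\|u\|\|\zeta\|\le Cn^{3\theta-H}\cN=o(1)\cN.
\end{equation}

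\medskip
\noindent\textit{Step 4: Blocks on which volatility is almost constant.}
For every $j$, we define
\[
s_j:=\zeta_{t_j},\qquad q_j:=s_j\cE_{I_j}(\Pi Y),\qquad
\Lambda_j:=\bigl(s_j(\ell\gamma-C_0\ell^\alpha)-\ell\,\Psi(s_j)\bigr)_+\le\ell\gamma s_j.
\]
Let $\cD_j$ be the part of $\cD$ where $r,t\in I_j$, so that $\cD\ge\sum_j\cD_j$ and $\cD_j\ge0$. In the rest of this step, we work on $\Omega_0$. There, the oscillations of $G$, $\Pi G$ and $\log m$ on a block are at most $Cn^\kappa\ell^{H-\kappa}\le Cn^{-2\theta}$. On a good block, the ratios $\zeta_t/s_j$ and $\bar\zeta_t/s_j$ are thus within $Cn^{-2\theta}$ of $1$, and $\osc_{I_j}z\le Cn^{-2\theta}$. Since $\psi(x)=\frac{x^2}2(1+O(x))$ near zero, we get
\[
\cD_j\ge(1-Cn^{-2\theta})\,s_j\cE_{I_j}(z)\ge\min\{s_j\cE_{I_j}(z),\Lambda_j\}-Cn^{-2\theta}\ell\gamma s_j.
\]
Now $z=\Pi Y+(X-\Pi X)$, the functional $\sqrt{\cE_{I_j}}$ is a seminorm, and $x\mapsto\min\{x^2,\Lambda_j\}$ is $2\sqrt{\Lambda_j}$-Lipschitz. Therefore
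\[
\min\{s_j\cE_{I_j}(z),\Lambda_j\}\ge\Lambda_j-(\Lambda_j-q_j)_+-2s_j\sqrt{\ell\gamma\,\cE_{I_j}(X-\Pi X)}.
\]
Since $\ell\gamma s_j\le\Lambda_j+\ell\,\Psi(s_j)+C_0\ell^\alpha s_j$, every good block satisfies
\begin{align}
\gamma\int_{I_j}\zeta\,dt-\cD_j\le{}&(\Lambda_j-q_j)_++\ell\,\Psi(s_j)+C(\ell^{\alpha-1}+\gamma n^{-2\theta})\ell s_j\notag\\
&+2s_j\sqrt{\ell\gamma\,\cE_{I_j}(X-\Pi X)}.\label{eq:good}
\end{align}
We sum the last three terms over the good blocks, on which $\sum_j\ell s_j^2\le C\|\zeta\|^2$.
\begin{itemize}
\item Lemma~\ref{lem:trace}~(i), applied separately to $s\le n^{\alpha/2}$ and $s>n^{\alpha/2}$, gives $\Psi(s)\le c_*s^{1/\alpha}+o(1)(n+s^{1/\alpha})$ uniformly in $s$. By \eqref{eq:absorb}, the first sum is at most $c_*\int\zeta^{1/\alpha}dt+o(1)\cN$.
\item We have $\ell^{\alpha-1}+\gamma n^{-2\theta}=o(n^{1-\alpha})$. By \eqref{eq:absorb}, the second sum is at most $o(1)\cN$.
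\item The Fourier transform of $u-\Pi u$ is bounded by $\min\{2,h|\omega|\}|\hat u|$. Hence \eqref{eq:energy} and \eqref{eq:lambda} give $\cE_{[0,T]}(X-\Pi X)\le Ch^\alpha\|u\|^2$. By the Cauchy--Schwarz inequality, the third sum is at most $Ch^H\|\zeta\|\|u\|\le Cn^{-\theta H}\cN$.
\end{itemize}
Together with \eqref{eq:bad}, this proves
\begin{equation}\label{eq:step4}
\gamma\int\zeta\,dt-\cD\le\sum_j(\Lambda_j-q_j)_++c_*\int\zeta^{1/\alpha}dt+o(1)\cN\qquad\text{on }\Omega_0,
\end{equation}
where the sum now runs over all blocks.

\medskip
\noindent\textit{Step 5: Entropy.}
The variable $\Lambda_j$ is $\cG_{t_j}$-measurable and $q_j\ge0$ is $\cG_{t_{j+1}}$-measurable. If $\Lambda_j=0$, then $(\Lambda_j-q_j)_+=0$. Otherwise, Lemma~\ref{lem:block} gives, under $\PP$,
\[
\E\bigl[e^{(\Lambda_j-q_j)_+}\,\big|\,\cG_{t_j}\bigr]\le1+e^{\Lambda_j}\,\E\bigl[e^{-q_j}\,\big|\,\cG_{t_j}\bigr]\le2.
\]
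Successive conditioning and \eqref{eq:gibbs} yield
\[
\E_\Q\Bigl[\sum_j(\Lambda_j-q_j)_+\Bigr]\le\Ent(\Q)+\frac T\ell\log2=\Ent(\Q)+o(n).
\]
We insert \eqref{eq:step4} into \eqref{eq:step2}, take expectations on $\Omega_0$ using \eqref{eq:martingale}, and add \eqref{eq:offevent}. This gives \eqref{eq:entropy}.
\end{proof}

\subsection{Blow-up of the moments}

We next construct measures for which \eqref{eq:entropy} is asymptotically an equality.

\begin{lemma}\label{lem:trial}
Let $C_1\ge1$ be fixed. Let $N\to\infty$ and $a=a(N)\in[C_1^{-1},C_1N^{2H}]$, and set $\zeta:=a\sigma$. There exist measures $\Q_N\in\mathcal Q$ such that
\begin{gather}
\E_{\Q_N}\Bigl[-\int\zeta\,dB\Bigr]-\Ent(\Q_N)=c_*TN+o(N),\label{eq:trial1}\\
\E_{\Q_N}\Bigl|\int\zeta\,dB\Bigr|=O(N),\qquad
\E_{\Q_N}\bigl|\,\|\zeta\|^2-TN^{2\alpha}\bigr|=o(N^{1+H}).\label{eq:trial2}
\end{gather}
\end{lemma}

\begin{proof}
We set $s:=N^\alpha$.

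\medskip
\noindent\textit{Step 1: Damping the noise.}
Let $(e_j,\mu_j)$ be an orthonormal eigensystem of $A_T$, and let $g_j:=\int e_j\,dB$. The double Wiener integral $\int Y\,dB$ equals $\sum_j\mu_j(g_j^2-1)$, so $\log\E[e^{-s\int YdB}]=\tr\varphi(sA_T)$. We define
\[
\frac{d\PP_s}{d\PP}:=\exp\Bigl(-s\int Y\,dB-\tr\varphi(sA_T)\Bigr),
\]
and we write $\E_s$ and $\Var_s$ for expectation and variance under $\PP_s$. This density has moments of all orders. Lemma~\ref{lem:trace} and Jensen's inequality give
\begin{equation}\label{eq:Ps}
\E_s\Bigl[-s\int Y\,dB\Bigr]-\Ent(\PP_s)=\tr\varphi(sA_T)\sim c_*TN,\qquad
\Ent(\PP_s)\le\tr\varphi(2sA_T)\le CN.
\end{equation}
By \eqref{eq:follmer}, every continuous adapted process $v$ therefore satisfies
\begin{equation}\label{eq:L1}
\E_s\Bigl|\int v\,dB\Bigr|\le C\sqrt N\,\bigl(\E_s\|v\|^2\bigr)^{1/2}.
\end{equation}

Under $\PP_s$, the $g_j$ are independent centered Gaussian variables with variances $(1+2s\mu_j)^{-1}$. For $f\in L^2(0,T)$ and $g:=(1+2sA_T)^{-1}f$, identity \eqref{eq:plancherel} gives $\langle f,g\rangle=\frac1{2\pi}\int_\R(1+2s\lambda)|\hat g|^2d\omega$. The Cauchy--Schwarz inequality in the Fourier variable then yields
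\[
\Var_s\Bigl(\int f\,dB\Bigr)=\langle f,g\rangle\le\frac1{2\pi}\int_\R\frac{|\hat f|^2}{1+2s\lambda}\,d\omega.
\]
We apply this to $f=K(t-\cdot)\mathbf 1_{[0,t]}$, whose transform is bounded in \eqref{eq:lambda}. We also apply it to the monotone function $f(r)=\int_0^{T-r}K$, for which $|\hat f|\le C\min\{1,|\omega|^{-1}\}$. Since $\lambda\ge C^{-1}\min\{1,|\omega|^{-\alpha}\}$ and $\alpha>2H$, we obtain
\begin{equation}\label{eq:variances}
\sup_{t\le T}\Var_s(Y_t)\le CN^{-2H},\qquad
\Var_s\Bigl(\int Y\,dt\Bigr)\le CN^{-\alpha}=o(N^{-2H}).
\end{equation}

\medskip
\noindent\textit{Step 2: Raising the level.}
We set $y:=\log\frac s{am}$. For large $N$, we have $2\le y\le C\log N$. Let $\tilde y$ be the linear interpolation of $y$ on the uniform grid with $\lceil\log N\rceil$ steps. Since $y+\log m$ is constant, $\tilde y-y\to0$ uniformly. For $d\in[-1,1]$, we define
\[
x(t):=\min\{1,t\log N\}\,(\tilde y(t)+d),\qquad\chi:=e^{x-y}.
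\]
Then $\chi\le C$ and, for each $t>0$, $\chi(t)\to e^d$ uniformly in $d$. By the intermediate value theorem, we can choose $d=d_N\to0$ such that $\|\chi\|^2=T$. With this choice, $\|\chi-1\|\to0$. The function $f:=R*\dot x$ satisfies $K*f=x$ and $|f|\le C(\log N)^2$.

Let $\Q_N$ be the measure under which $B$ has the law of $B+\int_0^\cdot f\,dt$ under $\PP_s$. By the Cameron--Martin formula, $\Q_N\in\mathcal Q$. Since $B$ is centered under $\PP_s$,
\[
\Ent(\Q_N)=\Ent(\PP_s)+\tfrac12\|f\|^2=\Ent(\PP_s)+o(N).
\]
The law of $(\zeta,\int\zeta\,dB)$ under $\Q_N$ is the law under $\PP_s$ of
\[
\Bigl(s\chi e^Y,\ \ s\int Y\,dB+s\int v\,dB+s\int\chi\,dB+s\int\chi e^Yf\,dt\Bigr),
\]
where $v:=(\chi-1)Y+\chi(e^Y-1-Y)$. By \eqref{eq:variances}, $\E_s\|v\|^2=o(N^{-2H})$. By \eqref{eq:L1}, the first two terms in the sum have $L^1(\PP_s)$ norms $O(N)$ and $o(N)$, respectively. The last two have norms $O(s(\log N)^2)=o(N)$. With \eqref{eq:Ps}, this proves \eqref{eq:trial1} and the first estimate in \eqref{eq:trial2}. Finally,
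\[
\|\chi e^Y\|^2-T=2\int Y\,dt+2\int(\chi^2-1)Y\,dt+\int\chi^2(e^{2Y}-1-2Y)\,dt
\]
has $L^1(\PP_s)$ norm $o(N^{-H})$ by \eqref{eq:variances}. Multiplication by $s^2=N^{1+2H}$ gives the second estimate.
\end{proof}

\begin{notation}
For $a>0$ and $\varepsilon\in\R$, we set
\[
M:=\int\sigma\,dB,\qquad V:=\|\sigma\|^2,\qquad F_{a,\varepsilon}:=-aM-\frac{\varepsilon a^2}2V.
\]
Given $B$, the variable $L$ is Gaussian with mean $\rho M-\frac V2$ and variance $(1-\rho^2)V$. Hence
\begin{equation}\label{eq:conditioning}
\forall p>0,\qquad\E[e^{pL}]=\E\bigl[\exp F_{p|\rho|,\varepsilon_p}\bigr],\qquad
\text{where }\varepsilon_p:=\frac1{\rho^2}\Bigl(\frac1p-\frac1{p_\rho}\Bigr).
\end{equation}
\end{notation}

\begin{theorem}\label{thm:moments}
Under Assumption~\ref{ass}, for every $\rho\in[-1,0)$,
\begin{equation}\label{eq:moments}
\log\E\Bigl[\Bigl(\frac{S_T}{S_0}\Bigr)^p\Bigr]\sim2H\Theta\,\varepsilon_p^{-\frac1{2H}}\qquad\text{as }p\uparrow p_\rho.
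\end{equation}
More generally, if $C_1\ge1$ is fixed and $a=a(\varepsilon)\in[C_1^{-1},C_1/\varepsilon]$, then
\begin{equation}\label{eq:laplace}
\log\E[\exp F_{a,\varepsilon}]\sim2H\Theta\,\varepsilon^{-\frac1{2H}}\qquad\text{as }\varepsilon\downarrow0.
\end{equation}
\end{theorem}

\begin{remark}
The constant $\Theta$ depends on the kernel only through its singularity at zero, and it does not depend on $\xi_0$. Since $\varepsilon_p\downarrow0$ as $p\uparrow p_\rho$, \eqref{eq:moments} also recovers the finiteness below $p_\rho$ and the explosion at $p_\rho$ proved in \cite{BJ}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
By \eqref{eq:conditioning}, it suffices to prove \eqref{eq:laplace}. Indeed, $p|\rho|=1/\varepsilon_p$ if $\rho=-1$, and $p|\rho|$ has a finite positive limit otherwise. Elementary calculus gives
\begin{equation}\label{eq:optimum}
\max_{N\ge0}\ T\Bigl(c_*N-\frac\varepsilon2N^{2\alpha}\Bigr)=2H\Theta\,\varepsilon^{-\frac1{2H}},
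\qquad\text{attained where }\varepsilon N^{2H}=\frac{c_*}\alpha.
\end{equation}
The lower bound follows from \eqref{eq:gibbs} and Lemma~\ref{lem:trial} with this $N$.

For the upper bound, we set $n:=\varepsilon^{-1/(2H)}$ and $\zeta:=a\sigma$, and we fix $r\in(1,2)$. For small $\varepsilon$, we have $ra\le2C_1n^{2H}\le n^\alpha$. We apply Proposition~\ref{prop:entropy} with $ra$ in place of $a$ and divide by $r$. Uniformly in $\Q\in\mathcal Q$, this gives
\begin{align*}
\E_\Q[F_{a,\varepsilon}]-\Ent(\Q)\le{}&\E_\Q\Bigl[\int\Bigl(r^{\frac1\alpha-1}c_*\zeta^{1/\alpha}-(1-o(1))\frac\varepsilon2\zeta^2\Bigr)dt\Bigr]\\
&-\Bigl(1-\frac1r-o(1)\Bigr)\Ent(\Q)+o(n).
\end{align*}
The entropy term on the right is nonpositive for small $\varepsilon$. We bound the integrand by its maximum, as in \eqref{eq:optimum}, and use \eqref{eq:gibbs}. Letting $\varepsilon\downarrow0$ and then $r\downarrow1$ completes the proof.
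\end{proof}

\noindent\textbf{Kernels without a nonnegative resolvent.}
For $H>\frac12$, the fractional kernel vanishes at zero and has no resolvent of the first kind. The next proposition shows that the threshold $p_\rho$ is then lost.

\begin{proposition}\label{prop:smooth}
Let $K(t)=\nu t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha=H+\frac12$ and $H\in(\frac12,1)$, and let $\xi_0$ be as in Assumption~\ref{ass}. For every $\rho\in[-1,0)$, there exists $p\in(1,p_\rho)$ such that $\E[S_T^p]=\infty$.
\end{proposition}

\begin{proof}
We fix a nonzero $\chi\in C_c^\infty((\frac T2,T))$ with $\chi\ge0$. We also fix a smooth $\chi_1:[0,T]\to[0,1]$ that vanishes near $0$ and equals $1$ on $[\frac T2,T]$. Then $\chi_1=K*f$ for a bounded $f$, namely a multiple of $t^{1-\alpha}*\chi_1''$. For $r>0$, we consider the deterministic drift $u_t:=N^\alpha\chi(t)\cos(Nt)+\log(rN^\alpha)f(t)$. The Laplace transform of $K$ is $\nu z^{-\alpha}$. Inversion on the line $\operatorname{Re}z=1$ and dominated convergence give, uniformly on $[0,T]$ as $N\to\infty$,
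\[
(K*u)(t)=\nu\chi(t)\cos\Bigl(Nt-\frac{\pi\alpha}2\Bigr)+\log(rN^\alpha)\chi_1(t)+o(1).
\]
For $y>0$, the mean of $\phi\mapsto e^{y\cos(\phi-\pi\alpha/2)}\cos\phi$ over a period has the sign of $\cos\frac{\pi\alpha}2$, which is negative. Hence there exist $b_1,b_2,b_3>0$, independent of $a,\varepsilon,r>0$, such that \eqref{eq:gibbs} gives
\begin{align*}
\log\E[\exp F_{a,\varepsilon}]&\ge-a\int\E[\sigma_t]e^{K*u}u\,dt-\frac{\varepsilon a^2}2\int\xi_0e^{2K*u}dt-\frac{\|u\|^2}2\\
&\ge N^{2\alpha}\bigl(b_1ar-b_2\varepsilon a^2r^2-b_3+o(1)\bigr).
\end{align*}
If $\varepsilon<b_1^2/(4b_2b_3)$, the right-hand side tends to infinity for a suitable $r$. We conclude with \eqref{eq:conditioning}.
\end{proof}

\subsection{Tail probabilities and implied volatility}

We return to Assumption~\ref{ass}. For $\rho\in(-1,0)$ and $k>0$, we set
\[
a_\rho:=\frac{|\rho|}{1-\rho^2},\qquad g_\rho(k):=c_*T\Bigl(\frac{2a_\rho^2k}T\Bigr)^{\frac1{1+2H}}.
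\]

\begin{theorem}\label{thm:tail}
Under Assumption~\ref{ass}, the following hold as $k\to\infty$.

\textup{(i)} If $\rho\in(-1,0)$, then
\[
\log\PP(S_T>S_0e^k)=-p_\rho k+(1+o(1))\,g_\rho(k).
\]

\textup{(ii)} If $\rho=-1$, then
\[
\log\PP(S_T>S_0e^k)\sim-(1-2H)\,\Theta\Bigl(\frac k\Theta\Bigr)^{\frac1{1-2H}}.
\]
\end{theorem}

Let $\simp(k)$ be the Black--Scholes implied volatility of the call with maturity $T$ and strike $S_0e^k$.

\begin{corollary}\label{cor:smile}
Under Assumption~\ref{ass}, the following hold as $k\to\infty$.

\textup{(i)} If $\rho\in(-1,0)$, then
\[
T\simp(k)^2=2\,\frac{1-|\rho|}{1+|\rho|}\Bigl(k+(1+o(1))\frac{g_\rho(k)}{a_\rho}\Bigr).
\]

\textup{(ii)} If $\rho=-1$, then
\[
T\simp(k)^2\sim\frac{\Theta}{2(1-2H)}\Bigl(\frac k\Theta\Bigr)^{\frac{1-4H}{1-2H}}.
\]
\end{corollary}

\begin{proof}
We set $\mathcal L(k):=-\log\E[(e^L-e^k)_+]=-\log\int_k^\infty e^x\,\PP(L>x)\,dx$. By Theorem~\ref{thm:tail}, we have $\mathcal L(k)=(p_\rho-1)k-(1+o(1))g_\rho(k)$ in case (i), and $\mathcal L(k)\sim-\log\PP(L>k)$ in case (ii). The price is a positive martingale by \cite[Theorem~1]{Gassiat}, and all call prices are positive. In this situation, Gulisashvili's formula \cite{Gul10} states that
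\[
\sqrt T\,\simp(k)=\sqrt{2(\mathcal L(k)+k)}-\sqrt{2\mathcal L(k)}+O\Bigl(\frac{\log\mathcal L(k)}{\sqrt{\mathcal L(k)}}\Bigr).
\]
In case (ii), the right-hand side is equivalent to $k/\sqrt{2\mathcal L(k)}$. In case (i), it equals
\[
\sqrt{2k}\,\bigl(\sqrt{p_\rho}-\sqrt{p_\rho-1}\bigr)\Bigl(1+\frac{(1+o(1))\,g_\rho(k)}{2k\sqrt{p_\rho(p_\rho-1)}}\Bigr).
\]
We take squares and use $\sqrt{p_\rho(p_\rho-1)}=a_\rho$ and $(\sqrt{p_\rho}-\sqrt{p_\rho-1})^2=\frac{1-|\rho|}{1+|\rho|}$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:smile}~(i), the upper limit in Lee's formula is a limit. It is approached from above, with a relative error of order $k^{-2H/(1+2H)}$, that is $k^{-1/6}$ for $H=0.1$. Our statements are asymptotic, and we make no claim about their accuracy at traded strikes.
\end{remark}

Table~\ref{tab:wing} summarizes the case $\rho=-1$ for the fractional kernel. For $H=\frac12$, It\^o's formula gives $L\le\frac{\sigma_0}\nu+\int(C\sigma-\frac12\sigma^2)\,dt\le C$, which is an instance of \cite[Proposition~2]{GJJ}. The last row follows from Proposition~\ref{prop:smooth} and Lee's formula.

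\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}lll@{}}
\toprule
Hurst index & Right tail & Implied volatility as $k\to\infty$\\
\midrule
$0<H<\frac14$ & $-\log\PP(L>k)$ of order $k^{1/(1-2H)}$ & tends to infinity\\
$H=\frac14$ & $-\log\PP(L>k)$ of order $k^2$ & tends to $\sqrt{\Theta/T}$\\
$\frac14<H<\frac12$ & $-\log\PP(L>k)$ of order $k^{1/(1-2H)}$ & is positive and tends to zero\\
$H=\frac12$ & $S_T$ is bounded & vanishes beyond a finite strike\\
$\frac12<H<1$ & some positive moment of $S_T$ is infinite & $\limsup\simp(k)^2/k>0$\\
\bottomrule
\end{tabular}
\caption{The right wing of \eqref{rB} at $\rho=-1$, for $K(t)=\nu t^{H-1/2}/\Gamma(H+\frac12)$.}
\label{tab:wing}
\end{table}

\begin{example}
For $H=\frac14$, we have $c_*=(2\nu\cos\frac{3\pi}8)^{4/3}/\sqrt3$. At $\rho=-1$, Corollary~\ref{cor:smile} gives
\[
\lim_{k\to\infty}\simp(k)^2=\frac{32(2-\sqrt2)^2}{81\sqrt3}\,\nu^4.
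\]
In the parametrization of \cite{BFG}, the implied volatility thus tends to approximately $0.0525\,\eta^2$. This limit is the same for all maturities and all admissible forward variance curves.
\end{example}

For $\rho>-1$, Theorem~\ref{thm:moments} alone does not give the lower bound in Theorem~\ref{thm:tail}, because the correction $g_\rho(k)$ is small compared with $k$. We also need the control of the integrated variance in \eqref{eq:trial2}.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\textit{Step 1: The case $\rho=-1$.}
We set $v_k:=k^{1/(1-2H)}$. Since $\E[e^L]\le1$, we have $\PP(L\le0)>0$, so $\log\E[e^{pL_+}]$ is bounded for $p\le0$. For $p>0$, we have $0\le\E[e^{pL_+}]-\E[e^{pL}]\le1$. As $\varepsilon_p=1/p$, \eqref{eq:moments} gives
\[
\forall x\in\R,\qquad\lim_{k\to\infty}\frac1{v_k}\log\E\Bigl[\exp\Bigl(xv_k\frac{L_+}k\Bigr)\Bigr]=2H\Theta\,x_+^{\frac1{2H}}.
\]
The limit is finite and differentiable on $\R$, because $2H<1$. By the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ}, $L_+/k$ satisfies a large deviation principle with speed $v_k$, whose rate is the Legendre transform of this limit. At $y\ge0$, the rate equals $(1-2H)\Theta(y/\Theta)^{1/(1-2H)}$. It is continuous and increasing, and (ii) follows by considering the set $(1,\infty)$.

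\medskip
\noindent\textit{Step 2: Upper bound for $\rho\in(-1,0)$.}
We set
\[
a:=a_\rho,\qquad N:=\Bigl(\frac{2a^2k}T\Bigr)^{\frac1{2\alpha}},\qquad
\varepsilon:=\frac{c_*}\alpha N^{-2H},\qquad F:=F_{a,\varepsilon}.
\]
Then $g_\rho(k)=c_*TN$ and $\varepsilon a^2k=\frac\varepsilon2TN^{2\alpha}=O(N)$. By \eqref{eq:laplace} and \eqref{eq:optimum},
\begin{equation}\label{eq:balance}
\log\E[e^F]+\varepsilon a^2k=g_\rho(k)+o(N).
\end{equation}
Let $p<p_\rho$ be such that $\varepsilon_p=\varepsilon$. Then $p_\rho-p=\rho^2pp_\rho\varepsilon\le a^2\varepsilon$, and Theorem~\ref{thm:moments} gives $\log\E[e^{pL}]=\log\E[e^F]+o(N)$. Markov's inequality and \eqref{eq:balance} yield
\[
\log\PP(L>k)\le-pk+\log\E[e^{pL}]\le-p_\rho k+g_\rho(k)+o(N).
\]

\medskip
\noindent\textit{Step 3: Lower bound for $\rho\in(-1,0)$.}
Completing the square shows that the conditional density of $L$ given $B$ is
\[
x\longmapsto e^{-p_\rho x-aM}\,\frac1{\sqrt{2\pi(1-\rho^2)V}}\exp\Bigl(-\frac{(x-\rho M-V/2)^2}{2(1-\rho^2)V}\Bigr).
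\]
Let $\Q_N$ be given by Lemma~\ref{lem:trial}. By \eqref{eq:trial2} and Markov's inequality, there exist numbers $d_k=o(N^{1+H})$ such that
\[
E_k:=\{|V-2k|+|M|\le d_k\}\qquad\text{satisfies}\qquad\Q_N(E_k)\ge\tfrac12.
\]
On $E_k$, the variable $V$ is equivalent to $2k$, which has order $N^{1+2H}$. For $x\in[k,k+1]$, the last exponent in the density is therefore $o(N^{2+2H}/N^{1+2H})=o(N)$. Moreover, $-aM=F+\varepsilon a^2k+o(N)$ on $E_k$. Let $\PP^F$ be the probability measure on $\cG_T$ with density $e^F/\E[e^F]$. Integrating over $[k,k+1]$ and using \eqref{eq:balance}, we obtain
\begin{equation}\label{eq:lower}
\log\PP(L>k)\ge-p_\rho k+g_\rho(k)+\log\PP^F(E_k)-o(N).
\end{equation}
By Lemma~\ref{lem:trial} and \eqref{eq:balance}, we have $\E_{\Q_N}[F]-\Ent(\Q_N)=\log\E[e^F]+o(N)$. We apply \eqref{eq:gibbs} to the variable $F-\mathbf 1_{E_k}\log\PP^F(E_k)$, whose exponential has mean at most $2\E[e^F]$. This gives
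\[
-\Q_N(E_k)\log\PP^F(E_k)\le\log2+\log\E[e^F]-\E_{\Q_N}[F]+\Ent(\Q_N)=o(N).
\]
Hence $\log\PP^F(E_k)=o(N)$, and \eqref{eq:lower} completes the proof of (i).
\end{proof}

\end{document}
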